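\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Barr}{\mathrm{Bar}}
\newcommand{\BG}{\mathrm{BG}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Thresholds and time constants on oriented graphs]{Percolation thresholds and time constants on oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43}

\begin{abstract}
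For Bernoulli percolation on a translation-invariant oriented graph on $\Zd$, Garet and Marchand conjectured that the directions in which clusters are bounded form the barrier cone of the first-passage limit shape. We prove, in every dimension, that a direction $u$ belongs to this cone if and only if $p<p_c(u)$. The conjecture can therefore fail only in critical directions, and it does fail on the square lattice. We then show that $p_c(u)$ is continuous in $u$, and that in dimension two the conjecture holds for all but at most two values of $p$.
\end{abstract}

\maketitle

On the cubic lattice, the time constant of first-passage percolation is positive exactly when the edges with zero passage time are subcritical. This is a theorem of Kesten~\cite{Kesten}, whose proof relies on the symmetries of the lattice. On an oriented graph with cycles, each direction $u$ has its own critical probability $p_c(u)$, and the time constant may vanish on a proper cone.

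Garet and Marchand~\cite{GM} introduced this setting and proved that the transition at $p_c(u)$ is sharp. They conjectured that clusters are bounded in direction $u$ exactly when the time constant $b_p(u)$ to hyperplanes orthogonal to $u$ is positive. They obtained two partial inclusions, each of which loses the boundary of a cone. We know of no later progress on this question.

In this paper we prove that Kesten's criterion holds with no loss, for all such graphs, all parameters and all directions:
$$b_p(u)>0\iff p<p_c(u).$$
One inclusion of the conjecture is thus always true. The other is true except possibly when $p=p_c(u)$, and we give a counterexample there. Next, we show that the cone on which the time constant vanishes grows strictly with $p$, which makes $p_c(u)$ continuous in $u$.

Finally, we treat the critical directions in dimension two, where we prove the conjecture for every $p$ other than the smallest and the largest of the $p_c(u)$. We do not decide whether critical directions percolate at these two values for a general planar graph, nor in dimension $d\ge3$.

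\section{The framework and one counterexample}

Fix $d\ge2$ and a finite set $\Dir\subset\Zd\setminus\{0\}$. The edges are the pairs $(x,y)$ of points of $\Zd$ with $y-x\in\Dir$; we call $x$ the tail and $y$ the head. As in \cite[Section~3]{GM}, we assume that $\Dir$ generates $\Zd$ as a semigroup. Let $|\cdot|$ be the Euclidean norm. We fix integers $R$ and $\kappa$ such that edges have length at most $R$, and any $x$ is joined to any $y$ by a path with at most $\kappa|y-x|$ edges.

Under $\P_p$, edges are open independently with probability $p$. We take $p\in(0,1)$, the two extreme values being trivial. We write $S\to T$ if an open oriented path, possibly with no edge, leads from $S$ to $T$, and we set
$$f(S,T)=\P_p(S\to T),\qquad \tau_p(x)=\P_p(0\to x),\qquad C_+(0)=\{x:\;0\to x\}.$$
For $u\ne0$, let $D_u=\sup_{x\in C_+(0)}\ps ux$, $\theta_u(p)=\P_p(D_u=+\infty)$ and $p_c(u)=\inf\{p:\;\theta_u(p)>0\}$. The only result of \cite{GM} that we use is the sharpness theorem \cite[Theorem~2.1]{GM}: if $q<p_c(u)$, there is $c>0$ such that
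\begin{equation}\label{sharp}
\forall n\ge1\qquad \P_q(D_u\ge n)\le e^{-cn}.
\end{equation}

Let $t(x,y)$ be the least number of closed edges on a path from $x$ to $y$, and let $t(S,T)$ be its minimum over $S\times T$. By Kingman's theorem, $t(0,nx)/n$ converges almost surely and in $L^1$ to a constant $\mu_p(x)$. The function $\mu_p$ extends to a convex, positively homogeneous function on $\Rd$. Since $t(x,y)\le\kappa|y-x|$, convergence in finitely many directions gives
\begin{equation}\label{shape}
\max_{|x|\le N}|t(0,x)-\mu_p(x)|=o(N)\quad\text{almost surely and in }L^1.
\end{equation}
We set $A_p=\{\mu_p\le1\}$, $K_p=\{\mu_p=0\}$ and $b_p(u)=\inf\{\mu_p(x):\;\ps ux=1\}$. Thus $b_p(u)$ is the largest $b$ such that $\mu_p\ge b\ps u\cdot$. The two cones to be compared are
\begin{align*}
\Barr(A_p)&=\{u:\;\sup\nolimits_{A_p}\ps u\cdot<+\infty\}=\{0\}\cup\{u\ne0:\;b_p(u)>0\},\\
\BG(p)&=\{0\}\cup\{u\neq0:\;\theta_u(p)=0\}.
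\end{align*}
Conjecture~3.1 of \cite{GM} states that $\Barr(A_p)=\BG(p)$ for every $p$. Theorem~3.2 there gives
\begin{equation}\label{old}
\inte(\Barr(A_p))\subset\BG(p)\qquad\text{and}\qquad\bigcup_{q>p}\inte(\BG(q))\subset\Barr(A_p).
\end{equation}

\subsection*{Two standard tools}
We use the Harris and BK inequalities freely; see \cite{Grimmett}. For $p<q<1$, one passes from $\P_p$ to $\P_q$ by opening each closed edge with probability $\beta=\frac{q-p}{1-p}$. Applying this along an optimal path, and then using Jensen's inequality, gives the sprinkling bound of Aizenman, Chayes, Chayes, Fr\"ohlich and Russo~\cite{ACCFR}:
\begin{equation}\label{sprinkle}
\tau_q(x)\ge\E_p\,\beta^{t(0,x)}\ge\beta^{\E_pt(0,x)}.
\end{equation}
We also condition on clusters, as Duminil-Copin and Tassion~\cite{DCT} do.

\begin{lemma}\label{markov}
The following holds in any countable oriented graph.
\begin{enumerate}
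\item Let $B=\{x:\;x\to T\}$. Given $B$, the edges with heads outside $B$ are independently open with probability $p$.
\item Let $A\subset U$. Let $S$ be the set of points reached from $A$ by open paths inside $U$, and let $F$ be the set of heads outside $U$ of open edges with tails in $S$. Given $(S,F)$, the edges with tails outside $S$ are independently open with probability $p$. Every open path from $A$ to a point outside $U$ ends with a path that starts in $F$ and uses only such edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Changing the states of finitely many of the edges in question does not change $B$, respectively $(S,F)$. This gives the conditional laws. For the last claim, the last vertex of the path in $S$ is followed by a vertex of $F$.
\end{proof}

\subsection*{A counterexample}

\begin{prop}\label{counter}
For $d=2$ and $\Dir=\{\pm e_1,\pm e_2\}$, we have $\BG(1/2)=\R^2$ and $\Barr(A_{1/2})=\{0\}$.
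\end{prop}

\begin{proof}
Suppose only that $\Dir=-\Dir$. Then $C_+(0)$ has the law of the cluster of the origin in unoriented bond percolation \cite[Lemma~2.1]{Linusson}. The cone $\Barr(A_p)$ is convex and symmetric, and by Theorem~\ref{main} below its nonzero points are interior. It is therefore $\{0\}$ or $\Rd$, and the same theorem shows that $p_c(u)$ does not depend on $u$. A cluster is infinite if and only if it is unbounded in one of the directions $\pm e_i$. So the common value is the unoriented threshold $p_c$, and $\Barr(A_{p_c})=\{0\}$. On the square lattice, $p_c=1/2$ and all clusters are finite at $p_c$, by the theorems of Harris and Kesten (see~\cite{Grimmett}).
\end{proof}

The recent preprint \cite{OpenAI} proves that critical clusters are finite on every quasi-transitive graph with $p_c<1$. With that result, the same proof refutes the conjecture for every symmetric $\Dir$. Nothing below depends on it.

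\section{A sharp criterion for the time constant}

\begin{theorem}\label{main}
Let $p\in(0,1)$ and $u\in\Rd\setminus\{0\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $p<p_c(u)$;
\item[(ii)] $b_p(u)>0$;
\item[(iii)] $u\in\inte(\Barr(A_p))$;
\item[(iv)] there exist $q\in(p,1)$ and $s,\epsilon>0$ such that
$\displaystyle\sum_{x\in\Zd}\tau_q(x)\,e^{s\ps ux+\epsilon|x|}<+\infty$.
\end{enumerate}
\end{theorem}

Both inclusions in \eqref{old} are contained in the following immediate consequence.

\begin{coro}\label{cones}
For every $p\in(0,1)$, we have $\Barr(A_p)\subset\BG(p)$ and
$$\BG(p)\setminus\Barr(A_p)=\{u\ne0:\;p_c(u)=p\text{ and }\theta_u(p)=0\}.$$
\end{coro}

\begin{proof}[Proof of Theorem~\ref{main}: the easy implications]
$\bullet$ Assume (i) and take $q\in(p,p_c(u))$. By \eqref{sharp}, $\tau_q(x)\le e^{-c(\ps ux-1)}$ for all $x$. Applying \eqref{sprinkle} to $nx$ and letting $n\to\infty$, we get $\mu_p(x)\log(1/\beta)\ge c\ps ux$. This is (ii).

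$\bullet$ Assume (iv). Under $\P_q$, the cluster $C_+(0)$ almost surely has finitely many points in $\{\ps u\cdot\ge0\}$, so (i) holds. Moreover, \eqref{sprinkle} gives as above a constant $c>0$ such that
\begin{equation}\label{lower}
\forall x\in\Rd\qquad\mu_p(x)\ge c\,(s\ps ux+\epsilon|x|).
\end{equation}
This yields (iii), which clearly implies (ii).
\end{proof}

It remains to show that (ii) implies (iv). The difficulty is that $\mu_p$ might vanish at some $v\ne0$ orthogonal to $u$, so that paths could move sideways at no cost. We rule this out with two lemmas. The first is a finite-size criterion, proved by a skeleton argument in the manner of~\cite{Kesten}.

For $u\neq 0$ and $\delta>0$, let $\pi_N(\delta)$ be the probability that there is an open path $(x_0,\dots,x_k)$ with
$$|x_0|\le\delta N,\quad |x_i-x_0|<N\text{ for }i<k,\quad |x_k-x_0|\ge N,\quad \ps u{x_k-x_0}\ge-\delta N|u|.$$

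\begin{lemma}\label{criterion}
If $\pi_N(\delta)\to0$ under $\P_p$ for some $\delta\in(0,1)$, then \textup{(iv)} holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{criterion}]
Assume $|u|=1$. For large $N\ge R$, tile $\Zd$ by cubes with side $\lfloor\delta N/\sqrt d\rfloor$. There is $M$, independent of $N$, such that each cube lies within distance $2N$ of at most $M$ cubes. Choose $\Lambda>0$ with $Me^{-\Lambda\delta}\le1/8$, and then $N$ with $M\pi_Ne^{2\Lambda}<1/8$. As $\pi_N$ is a polynomial in the parameter, this inequality still holds at some $q\in(p,1)$. We work under $\P_q$, with $s=\Lambda/N$ and $\epsilon=(\log2)/(2N)$.

Cut a self-avoiding open path from $0$ to $x$ at points $y_0=0,y_1,\dots,y_k$, where $y_{i+1}$ is the first vertex after $y_i$ at distance at least $N$ from $y_i$. Then $|y_{i+1}-y_i|\le2N$ and $|x-y_k|<N$. Call the piece from $y_i$ to $y_{i+1}$ high if $\ps u{y_{i+1}-y_i}\ge-\delta N$. We record the cubes containing the $y_i$, and which pieces are high.

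By the BK inequality, a given record with $j$ high pieces among $k$ occurs with probability at most $\pi_N^j$. It is compatible with at most $(5N)^d$ endpoints $x$, and these satisfy
$$s\ps ux+\epsilon|x|\le\Lambda+2\Lambda j-\Lambda\delta(k-j)+(k+1)\log2.$$
The sum in (iv) is therefore at most
$$2e^{\Lambda}(5N)^d\sum_{k\ge0}\left[2M\left(\pi_Ne^{2\Lambda}+e^{-\Lambda\delta}\right)\right]^k,$$
and the bracket is at most $1/2$.
\end{proof}

The second lemma is the main step. It says that a long open path can be steered: a bounded number of closed edges buys a displacement $z$, however large $z$ is. The idea of translating the future of an exploration comes from Durrett's work on the right edge of planar oriented percolation~\cite{Durrett}. Marchand~\cite{Marchand} and Auffinger and Damron~\cite{AD} used it in planar first-passage percolation. Here there is neither a right edge nor a time direction. Instead we count contacts with a backward cluster, in the spirit of Grimmett and Marstrand~\cite{GrM}.

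\begin{lemma}\label{steer}
Let $z\in\Zd\setminus\{0\}$. There exists $\ell=\ell(p,z)\ge|z|$ with the following property. For every integer $m\ge1$ and all finite sets $A,T$ with $\dist(A,T)>\ell m$,
$$\P_p\big(t(A,T_m)\le2m\big)\ge\tfrac12\,\P_p(A\to T),\qquad\text{where }T_m=\bigcup_{m/2\le j\le m}(T+jz).$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{steer}]
Fix a path $\gamma$ from $0$ to $z$, with $r$ edges. Let $M$ be the number of lattice points in the closed ball with center $0$ and radius $2rR$. Choose an integer $L$ with $(1-p^r)^{L/M}\le1/2$.

For a finite set $S$, let $S^+=S\cup(S+\Dir)$, and let $S_k$ be the set of points reached from $S$ by open paths with at most $k$ edges. We write $S_k^+$ for $(S_k)^+$, and define
$$\Gamma(S)=\big((S_L^+)_r\big)^+.$$
Every point of $\Gamma(S)$ is reached from $S$ by a path with at most two closed edges and at most $L+r+2$ edges in all. We will repeatedly use the following remark: the events $\{U\to V\}$ and the sets $U_k$ depend only on the edges with heads outside $U$. Indeed, a path may be started at its last visit to $U$.

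\medskip
1. We first prove that, for finite sets $S,V$ with $\dist(S,V)>LR$,
\begin{equation}\label{onestep}
\P_p(\Gamma(S)\to V+z)\ge\tfrac12f(S,V)+\tfrac12f(S,V+z).
\end{equation}
Let $B=\{x:\;x\to V+z\}$. For $1\le k\le L$, set $F_k=S_k\setminus S_{k-1}$ and
$$G=\{S_L^+\cap B\ne\varnothing\},\qquad G_k=\{(F_k+z)\cap B\ne\varnothing\}.$$
The sets $S_0,\dots,S_k$ are determined by the edges with tails in $S_{k-1}$. An open path from $S$ to $V$ visits $S_k$ for the last time at a point of $F_k$, and afterwards uses none of these edges. Together with translation invariance, this gives
$$f(S,V)\le\E_pf(F_k,V)=\E_pf(F_k+z,V+z)\le\E_pf\big(S_k^+\cup(F_k+z),V+z\big).$$
The edges with tails in $S_{k-1}$ have their heads in $S_k^+$. By the remark above, the last expectation thus equals $\P_p(S_k^+\cup(F_k+z)\to V+z)$, which is at most $\P_p(G\cup G_k)$. Let $Z$ be the number of $k\le L$ for which $G_k$ occurs. Averaging over $k$,
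\begin{equation}\label{average}
f(S,V)\le\P_p(G)+\frac1L\,\E_p(Z\1_{G^c}).
\end{equation}

Now condition on $B$ and $S_0,\dots,S_L$, and suppose that $G$ fails. No open edge enters $B$ from outside, so the sets $S_k$ were explored using only edges with heads outside $B$. By Lemma~\ref{markov}(1), the edges with tails outside $S_L$ and heads outside $B$ are still independently open with probability $p$.

There are at least $Z$ points $x\in S_L$ with $x+z\in B$. We can choose at least $Z/M$ of them at mutual distances larger than $2rR$, and the corresponding paths $x+\gamma$ are disjoint. On such a path, let $y$ be the first vertex in $B$, and let $x'$ be the vertex that follows the last visit to $S_L$ before $y$. Then $x'\in S_L^+$, so $x'\ne y$. The edges from $x'$ to the predecessor of $y$ have tails outside $S_L$ and heads outside $B$. If they are all open, then $y\in\Gamma(S)$. Hence the conditional probability that $\Gamma(S)$ meets $B$ is at least
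$$1-(1-p^r)^{Z/M}\ge\frac ZL\left(1-(1-p^r)^{L/M}\right)\ge\frac Z{2L},$$
by concavity. On $G$, the set $\Gamma(S)$ meets $B$ in any case. With \eqref{average}, we obtain
$$\P_p(\Gamma(S)\to V+z)\ge\P_p(G)+\frac1{2L}\E_p(Z\1_{G^c})\ge\tfrac12\P_p(G)+\tfrac12f(S,V).$$
Since $\P_p(G)\ge f(S,V+z)$, this proves \eqref{onestep}.

\medskip
2. We iterate. Let $X_0=A$, $X_{i+1}=\Gamma(X_i)$ and $\ell=(L+r+2)R+|z|$. For $i\ge1$, we have $X_i=U^+$ with $U=((X_{i-1})_L^+)_r$, and the construction of $X_1,\dots,X_i$ examines only edges with tails in $U$. So the event $\{X_i=S\}$ depends only on the edges with heads in $S$. It is therefore independent of the events $\{S\to V\}$ and $\{\Gamma(S)\to V\}$, for every $V$.

Set $g_i(j)=\P_p(X_i\to T_m-jz)$. For $0\le i,j<m$, the choice of $\ell$ ensures that $\dist(X_i,T_m-(j+1)z)>LR$. Conditioning on $X_i$ and applying \eqref{onestep}, we get
$$g_{i+1}(j)\ge\tfrac12g_i(j+1)+\tfrac12g_i(j),\qquad\text{hence}\qquad g_m(0)\ge2^{-m}\sum_{j=0}^m\binom mjg_0(j).$$
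For $m/2\le j\le m$, the set $T_m-jz$ contains $T$. Thus $g_m(0)\ge f(A,T)/2$. Finally, $X_m\to T_m$ implies $t(A,T_m)\le2m$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}: \textup{(ii)} implies \textup{(iv)}]
Assume $|u|=1$ and $b=b_p(u)>0$. Choose $z\in\Zd$ with $b\ps uz\ge10$, and let $\ell$ be given by Lemma~\ref{steer}. Choose $\delta\in(0,1/8)$ with $(2b+\kappa)\delta\le1/(4\ell)$. For large $N$, set $m=\lfloor N/(2\ell)\rfloor\ge N/(4\ell)$ and
$$A=\{x\in\Zd:|x|\le\delta N\},\quad T=\{y\in\Zd:(1-\delta)N\le|y|\le3N,\ \ps uy\ge-2\delta N\}.$$
Then $\dist(A,T)>\ell m$, so
$$\pi_N(\delta)\le f(A,T)\le2\,\P_p(t(A,T_m)\le2m).$$
Every $y\in T_m$ satisfies $|y|\le4N$ and $\mu_p(y)\ge b\ps uy\ge5m-2b\delta N$. If $t(A,T_m)\le2m$, then for one of these points
$$t(0,y)\le\kappa\delta N+2m\le\mu_p(y)-3m+(2b+\kappa)\delta N\le\mu_p(y)-2m.$$
By \eqref{shape}, the probability of this event tends to $0$. We conclude with Lemma~\ref{criterion}.
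\end{proof}

Auffinger and Damron~\cite{AD} proved that the planar first-passage limit shape has no corner at the edge of its percolation cone. The first item below is the analogue for the present model, in every dimension.

\begin{coro}\label{smooth}
Let $p\in(0,1)$.
\begin{enumerate}
\item The function $\mu_p$ is differentiable, with zero gradient, at every point of $K_p\setminus\{0\}$.
\item Either $K_p=\Rd$, or $K_p$ contains no line.
\item Let the edges carry i.i.d.\ integrable nonnegative passage times with law $\nu$, where $\nu(\{0\})=p$. Define $\mu_\nu$ and $b_\nu$ as above. Then $b_\nu(u)>0$ if and only if $p<p_c(u)$.
\end{enumerate}
\end{coro}

\begin{proof}
A nonzero subgradient $u$ of $\mu_p$ at a point $v$ satisfies $\ps u\cdot\le\mu_p$ and $\ps uv=\mu_p(v)$. In particular $b_p(u)>0$, so \eqref{lower} holds.

$\bullet$ If $v\in K_p\setminus\{0\}$, then \eqref{lower} would give $\mu_p(v)>0$. So $0$ is the only subgradient at $v$, which proves (1).

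$\bullet$ If $\mu_p$ is not identically zero, it has a nonzero subgradient somewhere. Then \eqref{lower} gives $\mu_p(x)+\mu_p(-x)\ge2c\epsilon|x|$, which proves (2).

$\bullet$ Following a path with the fewest positive passage times gives $\mu_\nu\le\E(t_e\mid t_e>0)\,\mu_p$. On the other hand, $\mu_\nu\ge\eta\,\mu_{\nu([0,\eta])}$ for $\eta>0$, and $\nu([0,\eta])\to p$ as $\eta\to0$. So (3) follows from Theorem~\ref{main}.
\end{proof}

\section{Strict growth of the percolation cone}

For planar oriented percolation, the strict growth of the cone with $p$ is due to Durrett~\cite{Durrett}. Theorem~\ref{main} gives enough control on backtracking to prove it here.

\begin{theorem}\label{strict}
If $0<q<p<1$, then $K_q\setminus\{0\}\subset\inte(K_p)$. Moreover, the map $u\mapsto p_c(u)$ is continuous on $\Rd\setminus\{0\}$.
\end{theorem}

The inclusion is trivial if $K_p=\Rd$. Otherwise $b_p(u)>0$ for some unit vector $u$. Set $h(x)=-\ps ux$. By Theorem~\ref{main}(iv) and \eqref{lower}, there is $\lambda>0$ such that
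\begin{equation}\label{chi}
\chi=\sum_x\tau_p(x)e^{-\lambda h(x)}<+\infty,\qquad\text{and}\qquad h>0\text{ on }K_p\setminus\{0\}.
\end{equation}

\begin{lemma}\label{shear}
Assume \eqref{chi}. Let $z\in\Zd\setminus\{0\}$ and $q'\in(0,p)$. There is $c>0$ such that, for every $\rho\in[q',p]$, every integer $n\ge1$ and every $x$ with $\min(h(x),h(x-z))\ge n$,
$$\sum_e\P_\rho(e\text{ is pivotal for }0\to x)\ge cn\,\big(\tau_\rho(x-z)-\tau_\rho(x)\big).$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{shear}]
We work under $\P_\rho$, and write $\psi(e)$ for the probability that $e$ is pivotal. Fix $k\in\{1,\dots,n\}$, and let $(S,F)$ be as in Lemma~\ref{markov}(2), with $A=\{0\}$ and $U=\{h<k\}$. Let $\tilde\omega$ be obtained by resampling the edges with tails in $S$. Given $(S,F)$, it has law $\P_\rho$, so
$$\tau_\rho(x-z)\le\E f(F,x-z)=\E f(F+z,x)=\P(F+z\to x\text{ in }\tilde\omega).$$
Let $B$ be the set of points joined to $x$ by an open path whose edges have tails outside $S$. Then $\{0\to x\}=\{F\cap B\ne\varnothing\}$. Hence $\tau_\rho(x-z)-\tau_\rho(x)$ is at most the probability that $F\cap B=\varnothing$ and $F+z\to x$ in $\tilde\omega$. We split this event in two.

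$\bullet$ Suppose that $F+z$ meets $B$. Then for some $a$ with $k\le h(a)<k+R$, the event $J_a=\{0\to a,\ a+z\to x,\ 0\not\to x\}$ occurs. Fix a path $\gamma$ from $0$ to $z$, with $r$ edges, and condition on $B'=\{y:\;y\to x\}$. On $J_a$, we have $0,a\notin B'$ and $a+z\in B'$. Let $e$ be the first edge of $a+\gamma$ with head in $B'$. If $0\to a$ and the edges of $a+\gamma$ before $e$ are open, then $e$ is pivotal. Given $B'$, both conditions are increasing in the edges with heads outside $B'$. Lemma~\ref{markov}(1) and the Harris inequality thus give
$$\P(J_a)\le\rho^{-r}\sum_{e\in a+\gamma}\psi(e).$$
Summed over $a$ and $k$, this case contributes at most $Rr\rho^{-r}\sum_e\psi(e)$.

$\bullet$ Suppose that $F+z$ does not meet $B$. The $\tilde\omega$-open path from $F+z$ to $x$ first enters $B$ through an edge $e=(y,y')$, and necessarily $y\in S$. The event $\{F\cap B=\varnothing,\ y\in S,\ y'\in B\}$ makes $e$ pivotal, and it is determined by $(S,F,B)$. The part of the path before $e$ uses only edges with heads outside $B$. By Lemma~\ref{markov}(1), these are independently $\tilde\omega$-open with probability $\rho$, given $(S,F,B)$. So this part exists with conditional probability at most
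$$\sum_{a:\,h(a)\ge k-|z|}\tau_\rho(y-a)\le\chi\,e^{\lambda|z|}e^{-\lambda(k-h(y))}.$$
Summed over $e$ and $k>h(y)$, this case contributes at most $\chi e^{\lambda|z|}(1-e^{-\lambda})^{-1}\sum_e\psi(e)$.

Adding the $n$ inequalities obtained for $k=1,\dots,n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
$\bullet$ Let $v\in K_q\setminus\{0\}$. Since $K_q\subset K_p$, we may assume $h(v)=2$. Fix $q'\in(q,p)$, and let $x_n$ be a lattice point closest to $nv$. By \eqref{shape} and \eqref{sprinkle}, $\tau_{q'}(x_n)\ge e^{-o(n)}$.

Take $c$ such that Lemma~\ref{shear} holds for all $z\in\{\pm e_1,\dots,\pm e_d\}$ and $\sigma=c(p-q')\le1/2$. Fix such a $z$, and let $J=\lfloor\sigma n\rfloor$. For large $n$, we have $h(x_n+jz)\ge n$ for $0\le j\le J$. The functions
$$g_j(\rho)=e^{cn(\rho-q')}\,\tau_\rho(x_n+jz)$$
are nondecreasing. For an increasing event, the lower right derivative of its probability is at least the sum of the pivotal probabilities \cite[Section~2.4]{Grimmett}. So Lemma~\ref{shear} gives $g_j'\ge cn\,g_{j-1}$ almost everywhere on $[q',p]$, for $1\le j\le J$. Integrating $J$ times and using Stirling's formula,
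$$\tau_p(x_n+Jz)\ge e^{-\sigma n}\frac{(\sigma n)^J}{J!}\,\tau_{q'}(x_n)\ge e^{-o(n)}.$$
If $\mu_p(v+\sigma z)$ were positive, a subgradient $w$ at this point would satisfy $b_p(w)>0$ and $\ps w{v+\sigma z}>0$. Theorem~\ref{main}(iv) would then make $\tau_p(x_n+Jz)$ exponentially small. Hence the $2d$ points $v\pm\sigma e_i$ lie in the convex set $K_p$, and $v\in\inte(K_p)$.

$\bullet$ By Theorem~\ref{main}, the sets $\{u\neq0:\;p_c(u)>p\}$ are open, so $p_c$ is lower semicontinuous. Now let $p_c(u)<q<p<1$. Since $b_q(u)=0$, the function $\mu_q$ vanishes at some point $v$ of the compact set $\{|x|=1,\ \ps ux\ge0\}$. As $v\in\inte(K_p)$, there is $v'\in K_p$ with $\ps u{v'}>0$. For $u'$ close to $u$, we still have $\ps{u'}{v'}>0$. So $b_p(u')=0$, that is $p_c(u')\le p$. This is upper semicontinuity.
\end{proof}

\section{Critical directions in the plane}

Let $p_{\min}$ and $p_{\max}$ be the smallest and the largest value of $p_c(u)$. They coincide when $\Dir$ is symmetric, and they differ in the example of \cite[Theorem~1.1]{GM}.

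\begin{theorem}\label{plane}
Let $d=2$. For every $p\notin\{p_{\min},p_{\max}\}$, we have $\Barr(A_p)=\BG(p)$.
\end{theorem}

By Proposition~\ref{counter}, some exception is necessary. By Corollary~\ref{cones}, it suffices to derive a contradiction from the following assumption, which holds throughout this section:
$$p_{\min}<p=p_c(u)<p_{\max}\qquad\text{and}\qquad\theta_u(p)=0.$$
We show that the cluster of a half-plane would then stay close to its boundary. Each return to the boundary pushes the cluster upwards, as in Durrett's argument~\cite{Durrett}, and these pushes add up to a linear gain.

The nonempty open cone $\{w\neq0:\;p<p_c(w)\}$ contains a primitive integer vector that is not parallel to $u$. After changing the basis of $\Z^2$ and rescaling $u$, we may assume that this vector is $-e_1$ and that $u=(\alpha,1)$. The constants $R$ and $\kappa$ now refer to the new basis. Theorem~\ref{main}(iv) gives $C,\lambda,\epsilon>0$ such that
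\begin{equation}\label{back}
\tau_p(x)\le Ce^{\lambda x_1-\epsilon|x|}.
\end{equation}
Below, the value of $C$ may change from line to line. We use the columns and half-columns
$$V_n=\{x\in\Z^2:\;nR\le x_1<(n+1)R\},\qquad I_n(a)=\{x\in V_n:\;x_2\le a\}.$$
No edge jumps over a column. For $m\ge0$, let
$$Z_m=\sup\{y_2:\;y\in V_m,\ I_0(0)\to y\},$$
and define $W_m\le Z_m$ in the same way, using only paths inside $\{x_1\ge0\}$. Summing \eqref{back} gives
\begin{equation}\label{tail}
\P_p(Z_m\ge k)\le Ce^{\lambda Rm-\epsilon k}.
\end{equation}
If $z\in\Dir$ has $z_1>0$, the straight paths with step $z$ issued from the points $(0,-k)$, $k\ge0$, are disjoint and meet $V_m$. So $W_m$ also has an exponential lower tail, and both variables are integrable.

\begin{lemma}\label{speed}
For every $m\ge0$, we have $\E Z_m\le\E Z_0+\E W_m$ and $\E Z_m\ge-\alpha Rm$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{speed}]
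$\bullet$ We claim that $Z_{n+m}$ is stochastically dominated by the sum of independent copies of $Z_n$ and $W_m$. Let $T=\{y\in V_{n+m}:\;y_2\ge k\}$, and let $B$ be the set of points joined to $T$ by an open path inside $\{x_1\ge nR\}$. An open path from $I_0(0)$ to $T$ first visits $B$ at a point of $V_n$. Up to that point, each of its edges has its head outside $B$ or its tail in $\{x_1<nR\}$. By Lemma~\ref{markov}(1), such edges are independently open with probability $p$, given $B$. Therefore
$$\P_p(Z_{n+m}\ge k)\le\P(Z_n'\ge\xi),\qquad\text{where }\xi=\inf\{y_2:\;y\in B\cap V_n\}$$
and $Z_n'$ is a copy of $Z_n$ independent of $B$. Since $\P(\xi\le a)=\P(a+W_m\ge k)$ for every integer $a$, the claim follows. Taking $n=0$ gives the first inequality.

$\bullet$ The second inequality is clear for $m=0$. Suppose that it fails for some $m\ge1$. By the claim, $Z_{km}$ is dominated by a sum of $k$ independent copies of $Z_m$. By \eqref{tail} and the Chernoff bound, there is $\eta>0$ such that
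$$\forall k\geq1\qquad\P_p(Z_{km}\ge-\alpha Rkm-\eta k)\le e^{-\eta k}.$$
For $y_1>0$, let $k=\lceil y_1/(mR)\rceil$. The Harris inequality gives $\tau_p(y)\le p^{-\kappa mR}\,\tau_p((kmR,y_2))$. Hence there is $\eta'>0$ such that $\tau_p(y)\le Ce^{-\eta'y_1}$ whenever $y_1>0$ and $\ps uy\ge-\eta'y_1$.

Use this bound when $\lambda y_1>\epsilon|y|/2$, and \eqref{back} otherwise. We find $c,\delta>0$ such that $\tau_p(y)\le Ce^{-c|y|}$ whenever $\ps uy\ge-\delta|u||y|$. A union bound then gives $\pi_N(\delta)\to0$. By Lemma~\ref{criterion} and Theorem~\ref{main}, $p<p_c(u)$, a contradiction.
\end{proof}

Set $a_n=\lfloor-\alpha Rn\rfloor$ and $H_n=\bigcup_{j=0}^nI_j(a_j)$. Note that $\ps u\cdot\le|\alpha|R$ on $H_n$. For $n\ge1$, let $(S_n,F_n)$ be as in Lemma~\ref{markov}(2), with $A=H_{n-1}$ and $U=\{x_1<nR\}$. Then $F_n\subset V_n$, and we set
$$\Phi_n=\sup\{y_2:\;y\in F_n\}-a_n.$$

\begin{lemma}\label{tight}
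We have $\sup_{n\ge1}\P_p(\Phi_n>K)\to0$ as $K\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tight}]
Fix $q\in(p_{\min},p)$. Under $\P_q$, the cluster $C_+(0)$ is infinite with positive probability. The map $(x,y)\mapsto(-y,-x)$ preserves the edge set, so the same holds for $\{x:\;x\to0\}$. By \eqref{back}, this set almost surely has finitely many points with $x_1\ge0$. So there are an integer $M\ge1$ and $c>0$ such that, with probability at least $c$, it is infinite and contained in $\{x_1<M\}$.

For an integer $K$, let $o'=(nR,a_n+K-R)$ and $o=o'-Me_1$. Couple $\P_q$ and $\P_p$ increasingly, and let $B$ be the set of points joined to $o$ by a $q$-open path. Call $B$ good if it is infinite and contained in $\{x_1<nR\}$; this has probability at least $c$. Let $\tilde B$ be the set of points joined to $B$ by a path, open or not, with at most $r=\kappa(M+2R)$ edges.

\medskip
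1. We claim that $f(H_{n-1},\tilde B)\ge\P_p(\Phi_n>K)$ for every fixed good $B$. Draw edges as segments. The segment $[o',o]$, followed backwards along an infinite self-avoiding path in $B$, is a curve from $o'$ to infinity in the half-plane $\{x_1\le nR\}$.

In a configuration where $\Phi_n>K$, some open path from $H_{n-1}$ stays in this half-plane until it meets the line $\{x_1=nR\}$ above $o'$. Prolong it from its starting point, first downwards and then to the right, to a point of this line below $o'$. We can do so within distance $1$ of $H_{n-1}$. The resulting curve separates $o'$ from infinity in the half-plane, so the two curves meet. Thus some point reached from $H_{n-1}$ is within distance $M+2R$ of $B$, and this point belongs to $\tilde B$.

\medskip
2. Now condition on $B$. By Lemma~\ref{markov}(1), the edges with heads outside $B$ are $p$-open with probability $p$, those entering $B$ from outside are $p$-open with probability $\beta=\frac{p-q}{1-q}\le p$, and all of them are independent. The event $\{H_{n-1}\to\tilde B\}$ depends only on the edges with tails outside $\tilde B$, whose heads lie outside $B$. When it occurs, these edges determine a point of $\tilde B$ that is reached. A shortest path from this point to $B$ has at most $r$ edges, all with tails in $\tilde B\setminus B$. It is $p$-open with conditional probability at least $\beta^r$. With step 1, we get
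$$c\beta^r\,\P_p(\Phi_n>K)\le\P_p(H_{n-1}\to o)=\P_p(0\to o-H_{n-1})\le\P_p(D_u\ge K-C),$$
where $C$ depends on neither $n$ nor $K$. The right-hand side tends to $\theta_u(p)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{plane}]
Choose an integer $K\ge0$ with $\P_p(\Phi_n\le K)\ge1/2$ for all $n$, and an integer $K'\ge\E Z_0+1$. If $\Phi_n\le K$ and all edges with heads in $I_n(a_n+K)\setminus I_n(a_n-K')$ are closed, then $\Phi_n\le-K'$. By the Harris inequality, there is $c_0>0$ such that $\P_p(\Phi_n\le-K')\ge c_0$ for all $n$.

Fix $N\geq 1$, and for $0\le n\le N$ let
$$Y_n=\sup\{y_2:\;y\in V_N,\ H_n\to y\}.$$
These variables are integrable and nondecreasing in $n$, and $Y_0=Z_N$. Let $1\le n\le N$, and condition on $(S_n,F_n)$. We have two comparisons.
\begin{itemize}
\item By Lemma~\ref{markov}(2), $Y_{n-1}$ is stochastically dominated by $a_n+\Phi_n+Z'_{N-n}$, where $Z'_{N-n}$ is an independent copy of $Z_{N-n}$.
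\item Considering only paths from $I_n(a_n)$ inside $\{x_1\ge nR\}$ shows that $Y_n$ dominates $a_n+W'_{N-n}$, where $W'_{N-n}$ is an independent copy of $W_{N-n}$.
\end{itemize}
On $\{\Phi_n\le-K'\}$, Lemma~\ref{speed} therefore gives
$$\E(Y_n-Y_{n-1}\mid S_n,F_n)\ge K'-\E Z_0\ge1.$$
So $\E(Y_n-Y_{n-1})\ge c_0$. Summing over $n<N$ and using Lemma~\ref{speed} again,
\begin{equation}\label{gain}
\E Y_{N-1}-a_N\ge c_0(N-1).
\end{equation}

On the other hand, the first comparison with $n=N$, together with Lemma~\ref{tight}, shows that $(Y_{N-1}-a_N)^+/N$ tends to $0$ in probability as $N\to\infty$. By \eqref{tail} and a union bound over the half-columns of $H_{N-1}$, we also have $\P_p(Y_{N-1}-a_N\ge k)\le Ce^{CN-\epsilon k}$. These variables are thus uniformly integrable, and $\E(Y_{N-1}-a_N)^+=o(N)$. This contradicts \eqref{gain}.
\end{proof}

\end{document}
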